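# The boundary of the sonc-cone from one supporting hyperplane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forsgård and de Wolff covered the boundary of the sonc-cone by coordinate hyperplanes and $\Lambda$-discriminants. We give a short, self-contained proof for arbitrary real support sets. The logarithm of a supporting functional gives a convex height function. This function induces the regular subdivision $\Lambda$, and its slopes are the singular points of the agiforms. The argument can be reversed, and so describes the boundary exactly.

## 1. Introduction

Since Hilbert [Hil88], nonnegative polynomials have been studied through subcones whose elements are visibly nonnegative. The boundaries of these cones show where such certificates stop working. For the full nonnegativity cone, the boundary lies on the discriminant [Nie12]. For sums of squares, further hypersurfaces appear already among ternary sextics and quaternary quartics [BHORS12].

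This article concerns the sparse version of the question. Fix a finite nonempty *support set* $A\subset\mathbb R^n$, with *Newton polytope* $\mathcal N=\operatorname{conv}(A)$. We identify an exponential sum
$$f(x)=\sum_{\alpha\in A}f_\alpha\, e^{\langle\alpha,x\rangle}$$
with its coefficient vector in $\mathbb R^A$. For $B\subset A$, let $\mathbb R^B$ be the subspace of sums with exponents in $B$, and let $\mathcal P_B^+\subset\mathbb R^B$ consist of those that are nonnegative on $\mathbb R^n$.

A *simplicial circuit* $c=c^+\cup\{\beta\}$ consists of the vertex set $c^+$ of a simplex of positive dimension and an *inner point* $\beta$ in its relative interior. Let $C$ be the set of simplicial circuits in $A$. For $c\in C$, define $\mathbf c\in\mathbb R^c$ by $\mathbf c_\beta=-1$ and by taking the entries $\mathbf c_\alpha>0$, $\alpha\in c^+$, to be the barycentric coordinates of $\beta$. Up to scaling, $\mathbf c$ is the only affine relation among the points of $c$. By the inequality of arithmetic and geometric means, Reznick's *agiform* [Rez89]
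$$g_c(x)=\sum_{\alpha\in c}\mathbf c_\alpha\, e^{\langle\alpha,x\rangle}$$
is nonnegative. Its translate $g_c(x-w)$, which we also call an agiform, has a singular zero at $w$.

The *sonc-cone* of Iliman and de Wolff [IdW16], which agrees with the sage cone of Chandrasekaran and Shah [CS16], is
$$\mathcal S_A^+=\sum_{c\in C}\mathcal P_c^+\;+\;\sum_{\alpha\in A}\mathcal P^+_{\{\alpha\}}. \tag{1.1}$$
A representation of $f$ according to (1.1) is a *sonc-decomposition*. Allowing circuits outside $A$ gives the same cone; see Remark 5.4.

We regard a regular subdivision $\Lambda$ of $\mathcal N$ as the set of its closed cells. Put $C_\lambda=\{c\in C\mid c\subset\lambda\}$, and let $A_\Lambda$ be the union of all simplicial circuits that lie in a cell.

**Definition 1.1** ([FdW]). The *$\Lambda$-discriminant* $D_\Lambda$ consists of the sums
$$f(x)=\sum_{\lambda\in\Lambda}\sum_{c\in C_\lambda}t_c\,g_c(x-w_\lambda)+\sum_{\alpha\in A\setminus A_\Lambda}t_\alpha\, e^{\langle\alpha,x\rangle}, \tag{1.2}$$
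with $t_c,t_\alpha\in\mathbb R$ and with points $w_\lambda\in\mathbb R^n$ such that
$$\langle\,\cdot\,,w_\lambda-w_{\lambda'}\rangle\ \text{ is constant on }\lambda\cap\lambda'\quad\text{for all }\lambda,\lambda'\in\Lambda. \tag{1.3}$$

Our goal is the main theorem of Forsgård and de Wolff [FdW, Theorem 1.2], in the following form.

**Theorem 1.2.** *Every boundary point of $\mathcal S_A^+$ lies on a coordinate hyperplane, or on $D_\Lambda$ for some regular subdivision $\Lambda$ of $\mathcal N$ with $A_\Lambda\ne\varnothing$.*

The condition $A_\Lambda\neq\varnothing$ is not written in [FdW], but the theorem needs it to have content. The heights $|\alpha|^2$ induce a subdivision with $A_\Lambda=\varnothing$, and then $D_\Lambda=\mathbb R^A$. When $A_\Lambda\ne\varnothing$, the set $D_\Lambda$ has measure zero (Proposition 5.5).

**Remark 1.3** (The tropical refinement). The proof gives more, for every real $A$. The points $w_\lambda$ are arranged according to a tropical hypersurface dual to $\Lambda$, all $t_c$ are nonnegative, and the last sum in (1.2) belongs to $\mathcal S_A^+$. For integral $A$, [FdW, Theorem 7.4] asserts in addition that one can take $t_\alpha\ge0$. That addition holds when all simplicial circuits are full-dimensional (Remark 5.2), but fails in general (Example 5.3).

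The only earlier proof known to us is the original one [FdW, §§4–7]. It develops a theory of sonc-supports, which rests on the "sonc = sage" theorem and other results of [MCWa]. It then settles the univariate case through a computation with quartics, and uses that case to compare adjacent cells. Finally, it completes the cells to a subdivision by a minimal-counterexample argument involving limits.

We need none of these steps, because we can write down the height function. If $v$ is a suitably scaled functional supporting the cone at $f$, it is
$$h_\alpha=\max\{\log v_\alpha,\ |\alpha|^2\}.$$
The second entry takes care of the coordinates where $v$ vanishes. Apart from the inequality of means, the proof quotes only the supporting hyperplane theorem and Carathéodory's theorem.

The preliminary lemmas are essentially known, and we include their short proofs. The dual cone was described in [CS16, DNT, KNT21]. Closedness (Lemma 3.1) is in [KNT21, §2]. Lemma 3.2 is the easy direction of [KNT21, Theorem 3.5], and we use the same test function. Closest to our point of view is the work of Murray, Naumann, and Theobald [MNT], who identify the logarithm of the dual cone with the dual of the cone generated by the circuits. Lemma 2.1 is standard; compare [DRS10] and [BRSVY, §3]. Lemma 3.3 is the computation behind the Horn–Kapranov uniformization [Kap91]. Dual vectors have also been used to recover minimizers [MCWb, §3.2], to prove that sparsity is preserved [Pap], and to classify exposed rays [DLR]. Our contribution is the derivation of Theorem 1.2 from these facts, including the treatment of vanishing coordinates.

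### 1.1. Disposition

We collect preliminaries on subdivisions in §2 and on the sonc-cone in §3. In §4 we prove the technical version of Theorem 1.2, and the theorem itself follows in §5.1. The remainder of §5 contains complements that the proof does not use.

## 2. Preliminaries on Circuits and Subdivisions

A *height function* $h\in\mathbb R^A$ defines the tropical exponential sum
$$\theta(x)=\max_{\alpha\in A}\big(\langle\alpha,x\rangle-h_\alpha\big).$$
Let $I(x)\subset A$ be the set where the maximum is attained. The polytopes $\operatorname{conv}I(x)$ are the projections of the lower faces of $\operatorname{conv}\{(\alpha,h_\alpha)\mid\alpha\in A\}$. They cover $\mathcal N$, and they are the cells of the *regular subdivision* $\Lambda$ induced by $h$.

For each cell $\lambda$, choose a point $w_\lambda$ with $\operatorname{conv}I(w_\lambda)=\lambda$. We say that such a family $w$ is *arranged according to $h$*. In tropical terms, $w_\lambda$ is a relative interior point of the cell dual to $\lambda$ in the tropical complex of $\theta$. Define the affine functions
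$$\ell_\lambda(y)=\langle y,w_\lambda\rangle-\theta(w_\lambda).$$

We call $h$ *convex* if $\langle\mathbf c,h\rangle\ge0$ for all $c\in C$. Note that $\langle\mathbf c,\ell\rangle=0$ for every affine function $\ell$.

**Lemma 2.1.** *Let $h$ be convex, and let $w$ be arranged according to $h$. Then $\ell_\lambda\le h$ on $A$, with equality exactly on $A\cap\lambda$. Moreover, $w$ satisfies (1.3).*

*Proof.* By the definition of $\theta$, we have $\ell_\lambda\le h$ on $A$, with equality exactly on $I(w_\lambda)\subset A\cap\lambda$. Suppose that some $\beta\in A\cap\lambda$ is not in $I(w_\lambda)$. By Carathéodory's theorem, $\beta$ is the inner point of a simplicial circuit $c$ with $c^+\subset I(w_\lambda)$. Then
$$\langle\mathbf c,h\rangle=\langle\mathbf c,h-\ell_\lambda\rangle=\ell_\lambda(\beta)-h_\beta<0,$$
which contradicts convexity.

For any cell $\lambda'$, we have $\ell_{\lambda'}\le h=\ell_\lambda$ on $I(w_\lambda)$, and hence $\ell_{\lambda'}\le\ell_\lambda$ on $\lambda$. By symmetry, $\ell_\lambda=\ell_{\lambda'}$ on $\lambda\cap\lambda'$. This gives (1.3). ∎

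## 3. Preliminaries on the Sonc-Cone and Its Dual

**Lemma 3.1.** *The cone $\mathcal S_A^+$ is closed.*

*Proof.* The norm $\|f\|=\int_{[0,1]^n}|f(x)|\,dx$ on $\mathbb R^A$ is additive on nonnegative sums. So if a sequence in $\mathcal S_A^+$ converges, the summands of its sonc-decompositions are bounded. They converge along a subsequence, and each of the finitely many cones in (1.1) is closed. ∎

The *dual cone* consists of all $v\in\mathbb R^A$ such that $\langle v,p\rangle=\sum_\alpha v_\alpha p_\alpha\ge0$ for every $p\in\mathcal S_A^+$. Testing on monomials shows that all coordinates of such a vector are nonnegative.

**Lemma 3.2.** *If $v$ lies in the dual cone and $c\in C$ has inner point $\beta$, then*
$$v_\beta\le\prod_{\alpha\in c^+}v_\alpha^{\mathbf c_\alpha}.$$

*Proof.* Let $\varepsilon>0$. Since $c^+$ is affinely independent, some affine function $\ell(y)=\langle y,u\rangle+b$ satisfies $\ell(\alpha)=\log(v_\alpha+\varepsilon)$ for all $\alpha\in c^+$. Pairing $v$ with $e^{-b}g_c(x-u)\in\mathcal P_c^+$ gives
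$$0\le\sum_{\alpha\in c^+}\mathbf c_\alpha\frac{v_\alpha}{v_\alpha+\varepsilon}-v_\beta\, e^{-\ell(\beta)}\le1-v_\beta\, e^{-\ell(\beta)}.$$
Thus $v_\beta\le e^{\ell(\beta)}=\prod_{\alpha\in c^+}(v_\alpha+\varepsilon)^{\mathbf c_\alpha}$. Let $\varepsilon\to0$. ∎

We write $v*p$ for the exponential sum with coefficients $v_\alpha p_\alpha$.

**Lemma 3.3.** *Let $v$ lie in the dual cone, let $c\in C$, and let $p\in\mathcal P_c^+$ satisfy $\langle v,p\rangle=0$. Then $v*p=t\,g_c$ for some $t\ge0$.*

*Proof.* Put $q=v*p$. Every translate of $p$ lies in $\mathcal P_c^+$, so
$$q(x)=\langle v,p(\,\cdot+x)\rangle\ge0=q(0).$$
Hence both $q$ and its gradient vanish at the origin, that is, $\sum q_\alpha=0$ and $\sum q_\alpha\alpha=0$. This is an affine relation on $c$, so $q=t\,g_c$. Finally, $t\ge0$ because $q$ and $g_c$ are nonnegative and $g_c\ne0$. ∎

## 4. The Tropical Arrangement of the Singular Loci

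We call $B\subset A$ *saturated* if it contains every $c\in C$ whose inner point lies in $B$.

**Theorem 4.1.** *Let $f$ be a boundary point of $\mathcal S_A^+$. There are a convex height function $h$, with induced subdivision $\Lambda$, and a nonempty saturated set $B\supset A_\Lambda$ with the following property. If $w$ is arranged according to $h$, then each summand of each sonc-decomposition of $f$ either*

*(a) belongs to $\mathbb R^{A\setminus B}$, or*

*(b) is a positive multiple of $g_c(x-w_\lambda)$, for some $\lambda\in\Lambda$ and $c\in C_\lambda$.*

*Proof.* By the supporting hyperplane theorem, the dual cone contains some $v\ne0$ with $\langle v,f\rangle=0$. Let $B=\{\alpha\in A\mid v_\alpha>0\}$, which is nonempty. Scale $v$ so that $\log v_\alpha\ge|\alpha|^2$ on $B$, and put
$$h_\alpha=\begin{cases}\log v_\alpha,&\alpha\in B,\\ |\alpha|^2,&\alpha\notin B.\end{cases}$$

*Step 1: the subdivision.* Let $c\in C$ have inner point $\beta$. If $\beta\in B$, then Lemma 3.2 gives $c\subset B$ and $\langle\mathbf c,h\rangle\ge0$. If $\beta\notin B$, then strict convexity of the squared Euclidean norm gives
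$$h_\beta=|\beta|^2<\sum_{\alpha\in c^+}\mathbf c_\alpha|\alpha|^2\le\sum_{\alpha\in c^+}\mathbf c_\alpha h_\alpha,$$
so $\langle\mathbf c,h\rangle>0$. Hence $h$ is convex and $B$ is saturated.

If $c$ lies in a cell $\lambda$, then $\langle\mathbf c,h\rangle=\langle\mathbf c,\ell_\lambda\rangle=0$ by Lemma 2.1. This excludes the case $\beta\notin B$, so $c\subset B$. Therefore $A_\Lambda\subset B$.

*Step 2: the summands.* Let $p$ be a summand of a sonc-decomposition of $f$. Since $v$ is nonnegative on all summands and vanishes on their sum, $\langle v,p\rangle=0$. If $v*p=0$, which is automatic when $p$ is a monomial, then (a) holds.

Otherwise $p\in\mathcal P_c^+$ for some $c\in C$, and Lemma 3.3 gives $v*p=t\,g_c$ with $t>0$. It follows that $c\subset B$ and $p_\alpha=t\,\mathbf c_\alpha e^{-h_\alpha}$ for $\alpha\in c$. Choose a cell $\lambda$ containing the inner point $\beta$ of $c$, and put $\delta_\alpha=h_\alpha-\ell_\lambda(\alpha)$. With $s=t\,e^{\theta(w_\lambda)}>0$, we have
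$$p(x)=s\sum_{\alpha\in c}\mathbf c_\alpha\,e^{-\delta_\alpha}\,e^{\langle\alpha,\,x-w_\lambda\rangle}.$$
By Lemma 2.1, $\delta\ge0$ and $\delta_\beta=0$. Evaluating at $w_\lambda$ gives
$$0\le p(w_\lambda)=s\sum_{\alpha\in c^+}\mathbf c_\alpha\big(e^{-\delta_\alpha}-1\big).$$
No term on the right is positive, so $\delta$ vanishes on $c$. Thus $p=s\,g_c(x-w_\lambda)$, and $c\subset\lambda$ by Lemma 2.1. This is (b). ∎

**Example 4.2.** For $n=1$, the points $w_\lambda$ attached to the intervals of $\Lambda$ are the slopes of a convex piecewise linear function, so they increase from left to right. This accounts for the ordering of the singular points in [FdW, §5].

## 5. The $\Lambda$-Discriminant

### 5.1. The proof of Theorem 1.2

*Proof.* A boundary point $f$ has a sonc-decomposition by Lemma 3.1. Take $h$, $\Lambda$, $B$, and $w$ as in Theorem 4.1. By Lemma 2.1, $w$ satisfies (1.3). In particular, if $c$ lies in two cells $\lambda$ and $\lambda'$, then $g_c(x-w_\lambda)$ and $g_c(x-w_{\lambda'})$ differ by a positive factor. Collecting the summands of type (a) into $r$, we can therefore write
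$$f(x)=\sum_{\lambda\in\Lambda}\sum_{c\in C_\lambda}t_c\,g_c(x-w_\lambda)+r(x),\qquad t_c\ge0,\quad r\in\mathcal S_A^+\cap\mathbb R^{A\setminus B}. \tag{5.1}$$
Since $A_\Lambda\subset B$, this has the form (1.2), so $f\in D_\Lambda$. If $A_\Lambda=\varnothing$, then $f=r$. In that case $f$ lies on the coordinate hyperplane $f_\alpha=0$ for any $\alpha$ in the nonempty set $B$. ∎

### 5.2. An exact description of the boundary

The representation (5.1) characterizes boundary points.

**Proposition 5.1.** *A sum $f\in\mathbb R^A$ lies on the boundary of $\mathcal S_A^+$ if and only if it has the form (5.1), where $\Lambda$ is induced by a convex height function $h$, the family $w$ is arranged according to $h$, and $B\supset A_\Lambda$ is nonempty and saturated.*

*Proof.* Necessity was shown in §5.1. Conversely, (5.1) implies $f\in\mathcal S_A^+$. Define $v\ne0$ by $v_\alpha=e^{h_\alpha}$ on $B$ and $v_\alpha=0$ elsewhere. It suffices to show that $v$ lies in the dual cone and annihilates $f$.

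Let $c\in C$ have inner point $\beta$, and let $p\in\mathcal P_c^+$. For $\alpha\in c^+$ we have $p_\alpha\ge0$, as one sees by sending $x$ to infinity in a direction that exposes the vertex $\alpha$. This gives $\langle v,p\rangle\ge0$ if $\beta\notin B$. If $\beta\in B$, then $c\subset B$. For any cell $\lambda$ containing $\beta$, Lemma 2.1 then gives
$$\langle v,p\rangle=\sum_{\alpha\in c}p_\alpha e^{h_\alpha}\ \ge\ \sum_{\alpha\in c}p_\alpha e^{\ell_\lambda(\alpha)}=e^{-\theta(w_\lambda)}p(w_\lambda)\ \ge\ 0. \tag{5.2}$$
So $v$ lies in the dual cone. Equality holds throughout (5.2) when $c\in C_\lambda$ and $p=g_c(x-w_\lambda)$. Since also $\langle v,r\rangle=0$, we get $\langle v,f\rangle=0$. ∎

**Remark 5.2.** If $B$ contains a relative interior point $\beta$ of $\mathcal N$, then $r=0$. Indeed, saturation says that the indicator function $1_B$ is convex. Lemma 2.1, applied to $1_B$, yields an affine function $\ell$ with $\ell\le1_B\le1$ on $A$ and $\ell(\beta)=1$. This forces $\ell=1$ on $\mathcal N$, so $B=A$.

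In particular, if every simplicial circuit has the dimension of $\mathcal N$, then $r=0$ whenever $A_\Lambda\ne\varnothing$. In that case Theorem 1.2 holds with all parameters $t_c,t_\alpha$ nonnegative.

**Example 5.3.** In general, one cannot require all parameters to be nonnegative. Let $A=\{0,1,2\}\times\{0,1\}$, whose only simplicial circuits are its two rows. With $z_i=e^{x_i}$, consider
$$f=(1-z_1)^2+z_2\,(1-z_1+z_1^2)\in\mathcal S_A^+.$$
No coefficient of $f$ vanishes. For every $\varepsilon>0$, the sum $f-\varepsilon$ is negative where $z_1=1$ and $z_2<\varepsilon$. Hence $f$ is a boundary point.

Suppose that $f$ has the form (1.2) with all $t_c,t_\alpha\ge0$. The coefficient of $z_1z_2$ is negative, so the upper row lies in a cell, and hence in $A_\Lambda$. The last sum in (1.2) then avoids this row, and by (1.3) all agiforms on this row are proportional. So $z_2(1-z_1+z_1^2)$ is a multiple of an agiform. This is impossible, because it has no zero.

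Thus the strata $S_\Lambda$ of [FdW, Definition 7.3] miss $f$. The statement [FdW, Theorem 7.4] becomes correct once the sum of nonnegative monomials is replaced by a sonc remainder $r$, as in (5.1).

**Remark 5.4.** In [FdW, Definition 3.5], the summands of a sonc-decomposition may have exponents outside $A$. This does not change the cone [MCWa, Theorem 2]. For completeness, we give a dual proof in the spirit of [Pap].

Suppose that $f\in\mathbb R^A\setminus\mathcal S_A^+$ has such a decomposition. By Lemma 3.1, some $v$ in the dual cone has $\langle v,f\rangle<0$. After adding a small multiple of $(1,\dots,1)$, which is evaluation at the origin, we may assume that all $v_\alpha$ are positive. Then $h=\log v$ is convex by Lemma 3.2, and $H=\max_\lambda\ell_\lambda$ extends $h$ to $\mathbb R^n$ by Lemma 2.1.

Each summand $p$ has nonnegative coefficients away from one point $\beta$. Choosing $\lambda$ with $\ell_\lambda(\beta)=H(\beta)$, we get $\sum_\alpha p_\alpha e^{H(\alpha)}\ge0$ as in (5.2). Adding over all summands gives $\langle v,f\rangle\ge0$, a contradiction.

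### 5.3. The size of the $\Lambda$-discriminants

We finish by checking that the sets in Theorem 1.2 are thin; compare [FdW, Proposition 7.8].

**Proposition 5.5.** *If $A_\Lambda\ne\varnothing$, then $D_\Lambda$ has Lebesgue measure zero. If moreover $A\subset\mathbb Z^n$, then $D_\Lambda$ lies in an algebraic hypersurface.*

*Proof.* Let $w$ satisfy (1.3). Assign to each oriented edge $[a,b]$ of $\Lambda$ the number $\langle b-a,w_\lambda\rangle$, where $\lambda$ is any cell containing the edge. This is well defined by (1.3), and these numbers add up to zero around each two-dimensional cell. Since $\mathcal N$ is simply connected, they are the increments of a function on the vertices of $\Lambda$.

The edge graph of a cell $\lambda$ is connected, so on the vertices of $\lambda$ this function differs from $\langle\,\cdot\,,w_\lambda\rangle$ by a constant. As cells meet in common faces, it extends to a function $\psi$ on $\mathcal N$ such that $\psi-\langle\,\cdot\,,w_\lambda\rangle$ is constant on each $\lambda$. We restrict $\psi$ to $A_\Lambda$ and add a constant to make it orthogonal to the all-ones vector $\mathbf 1\in\mathbb R^{A_\Lambda}$.

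Let $L\subset\mathbb R^{A_\Lambda}$ be spanned by the vectors $\mathbf c$ of the simplicial circuits that lie in a cell. Both $\psi$ and $\mathbf 1\neq0$ are orthogonal to $L$. For $c\in C_\lambda$, the coefficient vector of $g_c(x-w_\lambda)$ is a multiple of $e^{-\psi}*\mathbf c$. Hence the projection of $D_\Lambda$ to $\mathbb R^{A_\Lambda}$ lies in the image of the smooth map
$$L\times(L\oplus\mathbb R\mathbf 1)^\perp\to\mathbb R^{A_\Lambda},\qquad(u,\psi)\mapsto e^{-\psi}*u.$$
The domain has dimension $|A_\Lambda|-1$, so the image has measure zero, and so does $D_\Lambda$.

If $A\subset\mathbb Z^n$, then (1.2) and (1.3) are algebraic in the parameters $t$ and the positive vectors $e^{w_\lambda}$. By the Tarski–Seidenberg theorem, $D_\Lambda$ is semi-algebraic. A semi-algebraic set of measure zero lies in an algebraic hypersurface. ∎

## References

[BHORS12] G. Blekherman, J. Hauenstein, J. C. Ottem, K. Ranestad, B. Sturmfels, *Algebraic boundaries of Hilbert's SOS cones*, Compos. Math. 148 (2012), 1717–1735.

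[BRSVY] G. Blekherman, F. Rincón, R. Sinn, C. Vinzant, J. Yu, *Moments, sums of squares, and tropicalization*, arXiv:2203.06291.

[CS16] V. Chandrasekaran, P. Shah, *Relative entropy relaxations for signomial optimization*, SIAM J. Optim. 26 (2016), 1147–1173.

[DLR] M. Dressler, H. Liao, V. Roshchina, *Exposed extreme rays of the SONC cone*, arXiv:2512.00348.

[DNT] M. Dressler, H. Naumann, T. Theobald, *The dual cone of sums of non-negative circuit polynomials*, arXiv:1809.07648.

[DRS10] J. A. De Loera, J. Rambau, F. Santos, *Triangulations*, Springer, 2010.

[FdW] J. Forsgård, T. de Wolff, *The algebraic boundary of the sonc-cone*, arXiv:1905.04776. Statements and numbering refer to the arXiv version.

[Hil88] D. Hilbert, *Ueber die Darstellung definiter Formen als Summe von Formenquadraten*, Math. Ann. 32 (1888), 342–350.

[IdW16] S. Iliman, T. de Wolff, *Amoebas, nonnegative polynomials and sums of squares supported on circuits*, Res. Math. Sci. 3 (2016); arXiv:1402.0462.

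[Kap91] M. M. Kapranov, *A characterization of A-discriminantal hypersurfaces in terms of the logarithmic Gauss map*, Math. Ann. 290 (1991), 277–285.

[KNT21] L. Katthän, H. Naumann, T. Theobald, *A unified framework of SAGE and SONC polynomials and its duality theory*, Math. Comp. 90 (2021), 1297–1322.

[MCWa] R. Murray, V. Chandrasekaran, A. Wierman, *Newton polytopes and relative entropy optimization*, arXiv:1810.01614.

[MCWb] R. Murray, V. Chandrasekaran, A. Wierman, *Signomial and polynomial optimization via relative entropy and partial dualization*, arXiv:1907.00814.

[MNT] R. Murray, H. Naumann, T. Theobald, *Sublinear circuits and the constrained signomial nonnegativity problem*, arXiv:2006.06811.

[Nie12] J. Nie, *Discriminants and nonnegative polynomials*, J. Symbolic Comput. 47 (2012), 167–191.

[Pap] D. Papp, *Duality of sum of nonnegative circuit polynomials and optimal SONC bounds*, arXiv:1912.04718.

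[Rez89] B. Reznick, *Forms derived from the arithmetic-geometric inequality*, Math. Ann. 283 (1989), 431–464.
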